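\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\rHH}{\overline{\mathrm{HH}}{}}
\newcommand{\rH}{\overline H}
\newcommand{\rC}{\widetilde C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\T}{\mathsf T}
\newcommand{\K}{\mathbf K}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\br}[1]{[\![#1]\!]}

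\title{Concordance maps on the Khovanov homology of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Imori, Sano, Sato and Taniguchi proved that a smooth concordance from a two-bridge torus knot induces a split injection on Khovanov homology. We prove this for every torus knot, over every coefficient ring, and for all equivariant $\gl_M$ homologies. A left inverse is given by the reversed concordance followed by an explicit unipotent correction, which is trivial in the two-bridge case. The proof uses no gauge theory. We show that the HOMFLY--PT homology of a torus knot is cogenerated by one class under the tautological operators and Rasmussen's differentials, and that these operators commute with concordance maps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Concordances from torus knots}

Gordon showed that torus knots are minimal with respect to ribbon concordance, and asked whether a minimal knot admits a ribbon concordance to every knot in its concordance class \cite[Question 6.1]{Gor81}. Ribbon concordances induce split injections on Khovanov homology \cite{LZ19}. A positive answer for a torus knot $T$ would therefore make $\Kh(T)$ a summand of $\Kh(K)$ for every $K$ concordant to $T$.

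Imori, Sano, Sato and Taniguchi established this consequence for two-bridge torus knots \cite[Theorem 1.5]{ISST2}. They compare cobordism maps across the Kronheimer--Mrowka spectral sequence, which collapses for these knots. Lobb \cite{Lob26} then treated $T_{4,5}$, in reduced homology over $\mathbb Q$, and Sano \cite[Theorem 5.44]{San26} refined the two-bridge case to a statement about modules. In knot Floer homology and singular instanton homology, the analogous injectivity is known for all torus knots \cite{Zem19,DS24}.

In this paper, we settle the Khovanov case for all torus knots. Let $\Kh_{h,t}$ denote the Khovanov homology defined by the Frobenius algebra $A[X]/(X^2-hX-t)$, where $A$ is any commutative ring and $h,t\in A$. Concordances are smooth and oriented, and their maps are defined up to sign.

\begin{thm}\label{thm:main}
Let $T$ be a positive or negative $(n,m)$-torus knot with $n\ge2$. Let $S\colon T\to K$ be any concordance and $\bar S$ its reversal. For a suitable choice of sign, the endomorphism $\nu=\id-\Kh_{h,t}(\bar S)\circ\Kh_{h,t}(S)$ satisfies
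\[
\nu^{\lceil n/2\rceil}=0 .
\]
In particular, $\Kh_{h,t}(S)$ is split injective, with left inverse
\[
(\id+\nu+\dots+\nu^{\lceil n/2\rceil-1})\circ\Kh_{h,t}(\bar S).
\]
\end{thm}

For $n=2$ we have $\nu=0$, which recovers \cite[Theorem 1.5]{ISST2} and its extension there to $\Kh_{h,t}$. In general, the integral Khovanov homology of $T$, including all of its torsion, is a bigraded summand of that of every concordant knot. This verifies Lobb's conjecture on global minima \cite[Conjecture 2.3]{Lob26}, for Khovanov homology, in the concordance class of every torus knot.

\subsection{Khovanov--Rozansky homology and tautological operators}

Theorem \ref{thm:main} is a special case of a statement at the chain level. In Section \ref{sec:tri} we attach a closed $n$-braid to a line segment in the plane, and call the resulting knots \emph{triangular}. They include $T_{n,m}$ for every $m>0$ coprime to $n$. They appear in the literature as monotone knots \cite{GL23} and as Coxeter knots of triangular partitions \cite{CGHM24}.

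\begin{thm}\label{thm:general}
Let $K$ be a triangular knot on $n$ strands, or the mirror of one, and let $M\ge1$. Let $\phi$ be the map induced by a self-concordance of $K$ on the integral equivariant $\gl_M$ complex, reduced or unreduced. Then, for one choice of sign, $(\phi\pm\id)^{\lceil n/2\rceil}$ is null-homotopic.
\end{thm}

Even for $M=2$, the proof passes through $\gl_N$ homology with $N$ large, where the reduced homology is the reduced HOMFLY--PT homology $\rH$. This group carries Rasmussen's differentials $d_j$ \cite{Ras15} and the tautological operators $F_k$ of Gorsky, Hogancamp and Mellit \cite{GHM24}. The central step is the following structure theorem.

\begin{thm}\label{thm:socle}
Let $\beta$ be a triangular braid on $n$ strands. The common kernel of
\[
d_1,\dots,d_{n-1},\ F_2,\dots,F_n
\]
on $\rH(\beta)\otimes\R$ is a line. This line is all of $\rH(\beta)\otimes\R$ in its Hochschild and homological degree.
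\end{thm}

For $T_{n,n+1}$, this cogeneration property was proved by Gorsky and Mellit \cite{GM26}, using Haiman's work on diagonal harmonics. Our argument is different. We run the recursion of Hogancamp and Mellit \cite{HM19} backwards, to embed $\rH(\beta)$ in the homology of braids with arbitrarily many full twists. There the operators can be computed by commutative algebra. The limit involved is related to the second stable limit of Abel and Hogancamp \cite{AH17}.

We also need the operators $F_k$ to commute with concordance maps on $\gl_N$ homology. Sano proved this for $N=2$ and expected it for all $N$ \cite{San26}. In Section \ref{sec:taut} we prove the case that we need. Like his proof, ours uses a normal form for concordances and the rigidity of Reidemeister maps. Finally, we pass from $\gl_N$ to $\gl_M$ by an integral version of the decomposition theorem of Rose and Wedrich \cite{RW16}.

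\subsection{An application}

Combining Theorem \ref{thm:general} with the compatibility theorem of \cite{ISST2} gives a statement about the whole instanton spectral sequence.

\begin{cor}\label{cor:instanton}
For a concordance from a torus knot, the filtered map of instanton cube complexes in \cite[Theorem 1.1]{ISST2} is split injective on every page $E^r$, $r\ge2$, of the spectral sequence of the homological filtration, and on $I^\sharp$.
\end{cor}

For $n\geq3$ we do not show that the reversal is itself a left inverse on Khovanov homology, although we do show this, up to sign, on reduced non-equivariant $\gl_N$ homology for large $N$.

\begin{ques}
Is $\nu=0$ in Theorem \ref{thm:main} for all $n$?
\end{ques}

\medskip
\noindent\textbf{Organization.}
Section \ref{sec:taut} defines the operators $F_k$ and proves their naturality. Section \ref{sec:homfly} concerns Soergel bimodules and proves Theorem \ref{thm:socle}. Section \ref{sec:large} determines self-concordance maps for large $N$. Section \ref{sec:descent} descends to $\gl_M$ and proves the remaining statements above.

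\section{Tautological operators and concordances}\label{sec:taut}

\subsection{Conventions}

We use the foams of Robert and Wagner \cite{RW20} and the link homology built from them \cite{ETW18}. A monic polynomial $P=\prod_{i=1}^N(x-X_i)$ with coefficients in a ring $A$ determines a base change of the integral equivariant $\gl_N$ theory. We write $\F_P(\Gamma)$ for the state space of a closed web, $\br t$ for the complex of a tangle diagram, and $C_P(D)$ for the complex of a link diagram. The oriented resolution has homological degree $0$, dots have quantum degree $2$, and concordances have bidegree $(0,0)$. We use the following standard facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item The functor $\F_P$ is monoidal, its values are free of finite rank, and the evaluation pairing is perfect. Morphism spaces between webs with boundary are state spaces of closed webs. A web with two endpoints of label $1$ is a direct sum of shifted arcs, and an arc has endomorphism ring $A[x]/(P)$.

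\item Each edge of a diagram gives a dot operator. Each crossing gives an operator $\chi$ of degree $-1$, namely its zip or unzip foam taken backwards. These operators commute in the graded sense, and $\chi^2=0$. If the two strands at the crossing run from $z$ to $z'$ and from $y$ to $y'$, then, after fixing a sign, $[d,\chi]=z-z'=-(y-y')$. On the oriented resolution, $z=y'$ and $y=z'$.

\item A Reidemeister move $t\to t'$ on $s$ arcs induces a local homotopy equivalence $\rho$. The complex $\Hom(\br t,\br{t'})$ has cohomology only in degree $0$. There it is freely generated by $\rho$ over $A[z_1,\dots,z_s]/(P(z_1),\dots,P(z_s))$, where $z_i$ is a dot on the $i$-th arc \cite[Section 4]{ETW18}.

\item Movie maps depend, up to homotopy, only on the isotopy class of the surface in $S^3\times[0,1]$ \cite{ETW18,MWW22,MWW24}. For $N=2$ they agree up to sign with the maps of Khovanov homology \cite{BHPW23}. Passing to the mirror dualizes the complex, and transposes the map of the reversed cobordism.
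\end{enumerate}

We draw links as \emph{long} diagrams, with one component cut open on an outermost edge. Let $x_*$ be the dot on that edge. If $P(0)=0$, the reduced complex is $\rC_P(D)=C_P(D)/x_*C_P(D)$.

A concordance can be isotoped to be vertical near an arc, and then presented by a movie of long diagrams. By rearranging critical points, we may put the movie in \emph{normal form}. Its first half consists of births, Reidemeister moves and saddles that merge two components, and ends at a knot. Its second half is the reversal of a movie of the same kind.

\subsection{The operators $F_k$}

The following construction is that of \cite{GHM24}, written for arbitrary diagrams. Fix $k\ge2$, put $f(x)=x^k$, and let $f[\cdot,\cdot]$ and $f[\cdot,\cdot,\cdot]$ denote divided differences.

A \emph{run} consists of variables $z_0,\dots,z_s$ and odd variables $\eta_1,\dots,\eta_s$ of degree $-1$, with $d\eta_j=z_{j-1}-z_j$. The Koszul algebra they generate has cohomology only in degree $0$. Set
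\begin{gather*}
\xi=\sum_j\eta_j,\qquad \Theta=\sum_jf[z_{j-1},z_j]\,\eta_j,\\
\upsilon=\sum_jf[z_0,z_{j-1},z_j]\,(\eta_1+\dots+\eta_{j-1})\,\eta_j .
\end{gather*}
A telescoping sum gives
\begin{equation}\label{eq:dups}
d\upsilon=f[z_0,z_s]\,\xi-\Theta .
\end{equation}
If a run is cut into consecutive blocks, the elements $\xi$ of the blocks form a new run. We have the \emph{block rule}: modulo boundaries, $\upsilon$ equals the element $\upsilon$ of the new run plus the sum of the elements $\upsilon$ of the blocks. Indeed, both sides satisfy \eqref{eq:dups}.

By (F2), an oriented arc in a diagram defines a run of operators, with $\eta_j=\pm\chi$ at its $j$-th crossing. The two passages through a crossing make opposite contributions to $\Theta$, since $\chi$ factors through the oriented resolution. Hence the operators $\Theta$ of all arcs of a tangle diagram sum to zero. In the same way, their operators $\xi$ sum to zero.

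For the rest of this section, let $P=x^N$ over $\R$. Let $D$ be a long diagram, with long component $L_0$ and closed components $L_1,\dots,L_\mu$. Mark a point on each closed component, with dot $x_i$, and cut $L_i$ there. Put $u=\sum_{i\ge0}\upsilon_i$. Since $x_*=0$ and $f'(0)=0$, we have on $\rC_P(D)$
\begin{equation}\label{eq:du}
[d,u]=\sum_{i\ge1}f'(x_i)\,\xi_i .
\end{equation}
For a knot, $u$ is thus a chain map of homological degree $-2$. We denote the induced map on homology by $F_k$.

\subsection{Naturality}

\begin{prop}\label{prop:natural}
The map on reduced $\gl_N$ homology over $\R$ induced by a concordance movie in normal form commutes with $F_k$.
\end{prop}

\begin{proof}
A \emph{lift} of a class $\alpha\in H(\rC_P(D))$ is a tuple $(v;v_1,\dots,v_\mu)$, where $v$ is a cycle representing $\alpha$ and $dv_i=\xi_iv$. Its \emph{value} is the class of
\[
uv-\sum_{i\geq1} f'(x_i)v_i,
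\]
which is a cycle by \eqref{eq:du}. For a knot, a lift is just a representative, and its value is $F_k\alpha$. Let $\rho$ be the map of a move in the first half of the movie. We show that a lift of $\alpha$ with value $\gamma$ yields a lift of $\rho\alpha$ with value $\rho\gamma$. Changing $u$ by a null-homotopic operator does not affect values, so we may use the block rule freely. For an odd element $g$ of the Koszul algebras, we have
\begin{equation}\label{eq:trick}
g\,\xi_jv=g\,dv_j\equiv(dg)\,v_j\quad\text{modulo boundaries.}
\end{equation}

\emph{Moving a mark.} Let the old and new marks on $L_j$ have dots $z$ and $\tilde z$. They cut $L_j$ into blocks $\xi',\xi''$, with $d\xi'=z-\tilde z$. By the block rule, the old $u$ exceeds the new one by
\[
(f[z,z,\tilde z]+f[z,\tilde z,\tilde z])\,\xi'\xi''=g\,\xi_j,\qquad g=f'[z,\tilde z]\,\xi'.
\]
As $dg=f'(z)-f'(\tilde z)$, equation \eqref{eq:trick} shows that the value of the lift is unchanged.

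\emph{Births.} The new circle has $\xi=\upsilon=0$. Apply $\rho$ to the lift and append a zero.

\emph{Merges.} Suppose a closed component $L_j$ is merged into $L_i$. Place the mark of $L_j$ at the saddle, and the mark of $L_i$ elsewhere. Write $x_0=x_*$. The saddle cuts the run of $L_i$ into blocks $\xi',\xi''$ meeting at a dot $z$. The map $\rho$ commutes with all crossing homotopies, and $\rho z=\rho x_j$. The merged component has blocks $\xi',\xi_j,\xi''$. By the block rule, its operator $u'$ satisfies, up to homotopy,
\[
u'\rho=\rho\,(u+g\,\xi_j),\qquad g=f[x_i,z,z]\,\xi'-f[x_i,z,x_i]\,\xi''.
\]
Here $dg=f'(x_i)-f'(z)$. Apply $\rho$ to the lift, replacing the pair $v_i,v_j$ by $v_i+v_j$ if $i\ge1$, and omitting $v_j$ if $i=0$. By \eqref{eq:trick}, the new value is $\rho\gamma$.

\emph{Reidemeister moves.} Move the marks out of the disk containing $t\to t'$. Let $Z$ be the polynomial ring on the boundary dots of the disk. Consider the complex of free $Z$-modules
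\[
\mathcal L=\textstyle\bigwedge_Z[\xi^1,\dots,\xi^s]\oplus Z\,u_t,\qquad
d\xi^b=z_b-z'_b,\qquad du_t=\sum_bf[z_b,z_b']\,\xi^b,
\]
where $b$ runs over the arcs in the disk. Its elements act on both $\br t$ and $\br{t'}$, with $u_t$ acting as the sum of the operators $\upsilon$ of the arcs. The assignment $e\mapsto e\rho-\rho e$ is a $Z$-linear chain map from $\mathcal L$ to $\Hom(\br t,\br{t'})$, and it vanishes in degree $0$. By (F3), induction on the degree gives a $Z$-linear map $\hat\rho$ of degree $-1$ with
\begin{equation}\label{eq:rhohat}
\hat\rho(1)=0,\qquad [d,\hat\rho(e)]+\hat\rho(de)=e\rho-\rho e .
\end{equation}
Let $E$ be the Koszul algebra on the dots and crossing homotopies outside the disk. Extend $\hat\rho$ linearly, with Koszul signs, to $E\otimes_Z\mathcal L$. Then \eqref{eq:rhohat} still holds.

By the block rule, there is one element $U\in E\otimes_Z\mathcal L$ that acts as $u$, up to homotopy, on both diagrams. By \eqref{eq:dups}, $dU-\sum_{i\ge0}f'(x_i)\xi_i$ lies in $E\otimes1$, on which $\hat\rho$ vanishes. Put $\rho_i=\hat\rho(\xi_i)$. Then
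\[
\xi_i\rho-\rho\xi_i=[d,\rho_i],\qquad
U\rho-\rho U=[d,\hat\rho(U)]+\sum_{i\ge1}f'(x_i)\rho_i .
\]
Thus $(\rho v;\ \rho v_i+\rho_iv)$ is a lift with value $\rho\gamma$.

This proves the statement for the first half of the movie. For the second half, apply the same argument to the dual complexes, reading the movie backwards. The dual complexes are modules over the same graded-commutative algebras. The transposes of deaths, splits and Reidemeister maps have the properties used above for births, merges and Reidemeister maps.
\end{proof}

\section{HOMFLY--PT homology of triangular knots}\label{sec:homfly}

\subsection{Hochschild cohomology and its operators}

Let $R=\Z[x_1,\dots,x_n]$, and let $B_i$ be the elementary Bott--Samelson bimodules. The Rouquier complex $\T_\beta$ is built from $\T_{\sigma_i}=(B_i\to R)$, with $R$ in degree $0$. In Khovanov's conventions, $\sigma_i$ is a negative crossing. We suppress quantum shifts.

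Let $B$ be a Bott--Samelson bimodule, with left and right variables $x$ and $x'$. Then $\HH(B)$ is the cohomology of $B\otimes\bigwedge[\theta_1,\dots,\theta_n]$ with differential $\sum(x_i-x_i')\theta_i$. The \emph{Hochschild degree} $a$ is the degree in $\theta$. For the elementary symmetric polynomials $e_k$, choose integral homogeneous polynomials $e_{k,i}$ with
\[
e_k(x)-e_k(x')=\sum_ie_{k,i}(x,x')(x_i-x_i').
\]
Define
\[
\partial_k=\sum_ie_{k,i}\frac{\partial}{\partial\theta_i},\qquad
d_j=\sum_{k}(-1)^{k-1}h_{j+1-k}(x)\,\partial_k ,
\]
where $h_j$ is the complete symmetric polynomial. These are anticommuting differentials on $\HH(B)$, and they commute with bimodule maps. They are integral forms of the differentials of \cite{Ras15}. The identity $\sum_ix_i^j\,dx_i=\sum_k(-1)^{k-1}h_{j+1-k}\,de_k$ gives
\begin{equation}\label{eq:dtheta}
[d_j,\theta_i]=x_i^j\quad\text{on }\HH(B).
\end{equation}

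Since $\sum(x_i-x_i')=0$ on $B$, the elements $\theta_i-\theta_1$ generate a subcomplex. Its cohomology $\HH'(B)$ is preserved by all $\partial_k$, is killed by $\partial_1$, and satisfies $\HH=\HH'\oplus\theta_1\HH'$. Put $\rHH=\HH'/x_1\HH'$. We apply these functors termwise to complexes. The \emph{reduced HOMFLY--PT homology} $\rH(\beta)$ is the homology of $\rHH(\T_\beta)$. It lies in Hochschild degrees $0,\dots,n-1$. Rouquier complexes are invariant under simultaneous translation of all variables, so
\[
\HH'(\T_\beta)\cong\rHH(\T_\beta)[x_1].
\]

Suppose $\beta$ closes to a knot. The operators of (F2) act on $\T_\beta$ by bimodule maps, and $x_i=x_i'$ on $\HH(\T_\beta)$. So the run of the knot, cut at $x_1$, acts on $\HH(\T_\beta)$. For this run $\xi=\Theta=0$, so $\upsilon$ is a chain map. It commutes with every $d_j$, and we again call it $F_k$. All dots are homotopic to $x_1$. Therefore $\rH(\beta)$ is finitely generated, and $d_j=(-1)^j\partial_{j+1}$ on it. Let $X_\beta$ be the cone of $x_1$ on $\T_\beta$. Then
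\begin{equation}\label{eq:cone}
H(\HH(X_\beta))=H(\HH(\T_\beta))/x_1=\rH(\beta)\oplus\theta_1\rH(\beta).
\end{equation}

Write $X\sim Y$ if two complexes are related by homotopy equivalence and conjugation by Rouquier complexes. Sliding the dot along the knot shows that, up to $\sim$, the complex $X_\beta$ depends only on the conjugacy class of $\beta$, and that $x_1$ may be replaced by any other dot.

\subsection{Triangular knots}\label{sec:tri}

Fix $n\ge2$. Let $0<\tau<1$ and $s>0$ satisfy
\begin{equation}\label{eq:wall}
s(i-\tau)\notin\Z\qquad(1\le i\le n-1).
\end{equation}
Choose a strictly decreasing function $\varrho\colon[\tau,n]\to[1,2]$. Consider the closed curve in $\mathbb C\times\R/\Z$ that first follows
\[
t\longmapsto\bigl(\varrho(t)\,e^{2\pi\sqrt{-1}\,s(t-\tau)},\ t\bigr),\qquad\tau\le t\le n.
\]
At time $0$ it then moves radially to the origin, and out along the positive real axis to the point $3$. It stays there until time $\tau$, and returns along the real axis to its starting point. By \eqref{eq:wall} the curve is embedded. After tilting its horizontal arcs, it is a closed $n$-braid $\beta(s,\tau)$. Its conjugacy class is locally constant on the set \eqref{eq:wall}.

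\begin{defn}
The braids $\beta(s,\tau)$, and the knots they represent, are called \emph{triangular}.
\end{defn}

We read braid words from left to right, and put $\delta_k=\sigma_1\cdots\sigma_{k-1}$, with $\delta_0=\delta_1=1$. For $w\in\{0,1\}^n$, let $\alpha_w$ be the positive permutation braid that moves the ones of $w$ to the right, preserving the order of the ones and of the zeros.

Suppose that $s$ is irrational and that also $s(n-\tau)\notin\Z$. List the fractional parts of $s(i-\tau)$, $1\le i\le n$, in decreasing order, and let $w\in\{0,1\}^n$ have a single one, in the position of $i=n$. Consider the times $t\in(\tau,n)$ with $s(t-\tau)\in\Z$. Let $m_0$ count those with fractional part in $(0,\tau)$, and $m_1$ the others.

\begin{lem}\label{lem:flat}
For a suitable orientation of $\mathbb C$, which we fix, $\beta(s,\tau)$ is conjugate to $\alpha_w\,\delta_{n-1}^{m_0}\,\delta_n^{m_1}$.
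\end{lem}

\begin{proof}
As $s$ is irrational, the points of the first part of the curve have distinct arguments at each time. So we can deform $\varrho$ to the constant $1$ through closed braids. Order the points on the unit circle by decreasing argument in $(0,2\pi)$, and put the point $3$ last. A point crossing the positive real axis goes from the first to the last position on the circle. Its path can be pushed into the unit disk, so it passes all other points of the circle on the same side. This contributes $\delta_{n-1}$ during $(0,\tau)$, and $\delta_n$ during $(\tau,1)$. The arc at time $0$ also runs through the unit disk, and contributes $\alpha_w$.
\end{proof}

Let $m>0$ be coprime to $n$. Taking $\tau$ small and $s(n-\tau)$ slightly larger than $m$ gives the braid $\delta_n^m$. Hence torus knots are triangular, up to mirror image.

\subsection{Injectivity of crossing change maps}

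We use the bounded complexes $\K_l$ of Bott--Samelson bimodules on $l$ strands from \cite[Section 2]{HM19}. The complex $\K_1$ is the cone of a dot. The following properties hold over $\Z$.
\begin{enumerate}[label=(K\arabic*),leftmargin=3em]
\item $\K_l$ absorbs the crossings among its strands, and slides past a strand that crosses all of them.
\item Under $\HH$, closing the last strand of $\K_{l+1}$ gives a sum of two copies of $\K_l$, with even homological shifts.
\item Let $J=\sigma_1\cdots\sigma_l\sigma_l\cdots\sigma_1$. There is an exact triangle
\[
(1\sqcup\K_l)[2l]\to(1\sqcup\K_l)\T_J\to\K_{l+1}[2l]\to .
\]
\end{enumerate}
Moreover, $\HH$ is invariant under cyclic rotation and, without shift, under positive Markov stabilization.

Let $w\in\{0,1\}^n$ have $l\ge1$ ones and $z=n-l$ zeros. Omitting the symbol $\T$, put
\[
X(w;m_0,\dots,m_l)=\alpha_w\,\K_l\,\delta_z^{m_0}\delta_{z+1}^{m_1}\cdots\delta_n^{m_l},
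\]
with $\K_l$ on the last $l$ strands. Call this complex \emph{connected} if its closure is connected when $\K_l$ is viewed as a vertex. Call a complex $X$ \emph{even} if $H(\HH(X))$ is free abelian and lies in even homological degrees.

The next lemma is the recursion of \cite{HM19}, rewritten on $n$ strands. We include the proof because we need the triangle in this form.

\begin{lem}\label{lem:even}
Every connected $X(w;m_0,\dots,m_l)$ is even. If $m_l>0$, there is an exact triangle
\begin{equation}\label{eq:triangle}
X(0w';m_0+1,m_1,\dots,m_l-1)[2l]\to Y\to X(1w';0,m_0,\dots,m_l-1)[2l]\to
\end{equation}
with $Y\sim X(w'0;m_0,\dots,m_l)$.
\end{lem}

\begin{proof}
We argue by induction on $(n+\sum m_j,\ \sum jm_j)$, ordered lexicographically. For $n=1$ the complex is $\K_1$, which is even. Let $n>1$. Each reduction below preserves connectedness.

If $m_l>0$, conjugate the last factor $\delta_n$ to the front. From $\delta_n\sigma_i=\sigma_{i+1}\delta_n$, $i\le n-2$, we obtain
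\begin{gather*}
\delta_n\alpha_{w'1}=\alpha_{1w'}\,\sigma_{z+1}\cdots\sigma_{n-1},\\
\delta_n\alpha_{w'0}=\alpha_{0w'}\,\delta_z\,(\sigma_z\cdots\sigma_{n-1}\sigma_{n-1}\cdots\sigma_z).
\end{gather*}
If $w=w'1$, then (K1) gives $X\sim X(1w';m_0,\dots,m_l-1)$. If $w=w'0$, apply (K3) on the last $l+1$ strands. Since $\delta_z$ commutes with $\K_l$ and $\alpha_{0w'}\delta_z=\alpha_{1w'}$, this gives \eqref{eq:triangle}. Its outer terms are even by induction, so $Y$ is even.

If $m_l=0$ and $w=w'1$, then $l\ge2$ by connectedness, and (K2) reduces the claim to $X(w';m_0,\dots,m_{l-1})$. If $m_l=0$ and $w=w'0$, then $\alpha_w=\alpha_{w'}\sigma_{n-1}\cdots\sigma_z$. Slide $\K_l$ past $\sigma_{n-1}\cdots\sigma_z$, remove $\sigma_{n-1}$ by a Markov move, and absorb the other crossings. The result is $X(w';0,m_0,\dots,m_{l-1})$.
\end{proof}

By Lemma \ref{lem:flat}, a triangular braid has $X_\beta\sim X(w;m_0,m_1)$. So \eqref{eq:cone} shows that $\rH(\beta)$ is free abelian and lies in even homological degrees.

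\begin{prop}\label{prop:chain}
For a triangular braid $\beta$, there are positive $n$-braids $\beta_0,\beta_1,\dots$ with knot closures, and with $\beta_0$ conjugate to $\beta$, such that:
\begin{enumerate}
\item the exponent sum of $\beta_{j+1}$ exceeds that of $\beta_j$ by $2$;
\item after replacing source and target by $\sim$-equivalent complexes, there is a chain map $X_{\beta_j}[2]\to X_{\beta_{j+1}}$ that is injective on $H(\HH(-))$;
\item for each $k$ and all large $j$, a positive word for $\beta_j$ ends with $\delta_n^{kn}$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\tau$ is irrational. Increase $s$. Condition \eqref{eq:wall} fails at a discrete, unbounded set of values. Each of these values is irrational, and has $s(i-\tau)\in\Z$ for exactly one $i\le n$. Between consecutive values, let $\beta_j$ be a word given by Lemma \ref{lem:flat}.

As $s$ passes such a value, one zero of $w$ moves from the first position to the last. The corresponding crossing of the real axis moves from just after time $0$ to just before it. So the data change from $(0w';m_0+1,m_1-1)$ to $(w'0;m_0,m_1)$. This gives (1). It also gives (2), by \eqref{eq:triangle} with $l=1$, since all three terms are even. Finally, $m_1\ge\lfloor s(1-\tau)\rfloor$, which gives (3).
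\end{proof}

\subsection{Cogeneration}

In this subsection the coefficients are $\R$. Put $\Lambda=R\otimes_{R^{S_n}}R$. Every Soergel bimodule is a $\Lambda$-module, and $\Lambda$ is the indecomposable Soergel bimodule of the longest permutation. We have $\HH^0(B)=\Hom_\Lambda(R,B)$. For a complex $X$, we write $\Ext^i_\Lambda(R,X)$ for morphisms $R\to X[i]$ in the derived category of $\Lambda$-modules.

\begin{prop}\label{prop:inject}
Let $\beta$ be triangular and $X=X_\beta$. For every $i$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $a>0$, no nonzero class in $H^i(\HH^a(X))$ is killed by all of $\partial_1,\dots,\partial_n$;
\item the natural map $H^i(\Hom_\Lambda(R,X))\to\Ext^i_\Lambda(R,X)$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
We first check that both properties are invariant under $\sim$. For (b), conjugation by a Rouquier complex is an autoequivalence fixing $R$, of both the homotopy category and the derived category. For (a), let $B$ and $B'$ be bimodules with variables $(x,y)$ and $(y',x')$. Form the Koszul complex of $B\otimes_\R B'$ with differential $\sum(x_i-x_i')\theta_i+\sum(y_i'-y_i)\vartheta_i$, and with operators
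\[
\sum_ie_{k,i}(x,x')\frac{\partial}{\partial\theta_i}+\sum_ie_{k,i}(y',y)\frac{\partial}{\partial\vartheta_i}.
\]
Taking the top coefficient in $\vartheta$ and setting $y=y'$ is a quasi-isomorphism onto the Koszul complex of $B\otimes_RB'$. It takes these operators to $\partial_k$. By symmetry, we get a natural isomorphism $\HH(B\otimes_R B')\cong\HH(B'\otimes_R B)$ commuting with every $\partial_k$.

If a chain map $X\to X'$ is injective on $H(\HH(-))$, then each property passes from $X'$ to $X$, by naturality. By Proposition \ref{prop:chain}, it therefore suffices to prove (a) and (b) for $X_{\beta_j}$ in degree $i-2j$, for one large $j$. The distance from this degree to the lowest degree of $X_{\beta_j}$ does not depend on $j$.

The lowest term of the minimal Rouquier complex of the half twist is $\Lambda$ \cite[Theorem 6.9]{EW14}. A tensor product of Soergel bimodules with one factor $\Lambda$ is a free $\Lambda$-module. The braid $\delta_n^{kn}$ is a product of $2k$ half twists. So, for large $j$, we may replace $X_{\beta_j}$ by a homotopy equivalent complex whose terms in degrees at most $i-2j+1$ are free over $\Lambda$.

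The ring $\Lambda$ is a complete intersection, and $R$ is a maximal Cohen--Macaulay module over it. Hence $\Ext^{>0}_\Lambda(R,\Lambda)=0$, and (b) follows. For (a), recall that $\Lambda$ is cut out by the regular sequence $e_k(x)-e_k(x')$. The Koszul homology of $x-x'$ on $\Lambda$ is therefore the exterior algebra over $R$ on the cycles with coefficients $(e_{k,i})_i$ \cite{Tat57}. Equivalently,
\[
\HH(B)\cong\textstyle\bigwedge[\partial_1,\dots,\partial_n]\otimes\HH^n(B),
\]
naturally in free $\Lambda$-modules $B$. The homology in degree $i-2j$ is thus free over $\bigwedge[\partial_1,\dots,\partial_n]$ on generators of Hochschild degree $n$. This gives (a).
\end{proof}

\begin{lem}\label{lem:ext}
Let $\beta$ be a braid that closes to a knot. The operators $F_2,\dots,F_n$ act on $\Ext_\Lambda(R,\T_\beta)$, compatibly with the natural map from $H(\HH^0(\T_\beta))$. Multiplication by $x_1$ is injective on this group. Up to a shift, its cokernel is the graded dual of $\R[F_2,\dots,F_n]$, as a module over that ring.
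\end{lem}

\begin{proof}
Let $\pi$ be the permutation of $\beta$, and $R_\pi=\Lambda/(x_i-x'_{\pi(i)})_i$. Following \cite{GHM24}, consider the free graded-commutative dg algebra $\cA=\Lambda[\xi_2,\dots,\xi_n,u_2,\dots,u_n]$, where $\xi_1=-\sum_{i\ge2}\xi_i$ and
\[
d\xi_i=x_i-x'_{\pi(i)},\qquad du_k=\sum_{i=1}^nh_{k-1}(x_i,x'_{\pi(i)})\,\xi_i .
\]
It is Tate's free resolution of $R_\pi$ over $\Lambda$ \cite[Theorem 4]{Tat57}. To see this, present $\Lambda$ as the quotient of $\R[x,x']/(e_1(x)-e_1(x'))$ by the differences of the power sums of degrees $2,\dots,n$. By \eqref{eq:dups}, $\T_\beta$ is a dg $\cA$-module: $\xi_i$ comes from the $i$-th strand, and $u_k$ is the sum of the operators $\upsilon$ of the strands.

The complex $\Hom_\Lambda(R,\T_\beta)$ is a module over $\cA\otimes_\Lambda R$. By the block rule, $F_k$ is the action of a cycle of the form $u_k+\omega_k$, with $\omega_k\in R[\xi_2,\dots,\xi_n]$. As $\pi$ is an $n$-cycle, $R[\xi_2,\dots,\xi_n]$ is a Koszul resolution of $\R[x_1]$. Hence
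\[
\cA\otimes_\Lambda R=R[\xi_2,\dots,\xi_n]\otimes\R[F_2,\dots,F_n],\qquad
H(\cA\otimes_\Lambda R)=\R[x_1][F_2,\dots,F_n].
\]

Let $\cA'\to R$ be the same resolution for the identity permutation, and put $\mathcal B=\cA\otimes_\Lambda\cA'$. The maps from $\mathcal B$ to $\cA\otimes_\Lambda R$ and to $\mathcal E=R_\pi\otimes_\Lambda\cA'$ are quasi-isomorphisms. The map $\Hom_\Lambda(R,\T_\beta)\to\Hom_\Lambda(\cA',\T_\beta)$ is $\mathcal B$-linear, and its target computes $\Ext$. This gives the compatible action.

The exact sequences $0\to R_{s_i}\to B_i\to R\to0$ show that the homology of $\T_\beta$ is a single copy of $R_\pi$. Acting on a generating cycle gives, up to shift, a quasi-isomorphism $\cA\to\T_\beta$ of $\cA$-modules. We obtain quasi-isomorphisms of $\mathcal B$-modules
\[
\Hom_\Lambda(\cA',\T_\beta)\longleftarrow\Hom_\Lambda(\cA',\cA)\longrightarrow\Hom_\Lambda(\cA',R_\pi)=\Hom_{R_\pi}(\mathcal E,R_\pi).
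\]
Like $\cA\otimes_\Lambda R$, the algebra $\mathcal E$ is a Koszul resolution of $\R[x_1]$ tensored with a polynomial algebra on cycles. Koszul complexes are self-dual. So the homology on the right is, up to shift, the graded $\R[x_1]$-dual of $H(\mathcal E)\cong H(\mathcal B)\cong\R[x_1][F_2,\dots,F_n]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:socle}]
Each operator lowers the Hochschild degree or the homological degree, and $\rH(\beta)\otimes\R$ is finite-dimensional and nonzero. So the common kernel is nonzero. It is killed by $\partial_1,\dots,\partial_n$. By \eqref{eq:cone} and Proposition \ref{prop:inject}(a), it lies in Hochschild degree $0$.

By Proposition \ref{prop:inject}(b) and Lemma \ref{lem:ext}, the part of Hochschild degree $0$ embeds equivariantly in
\[
\Ext_\Lambda(R,X_\beta)=\Ext_\Lambda(R,\T_\beta)/x_1\cong\R[F_2,\dots,F_n]^\vee .
\]
The common kernel of the $F_k$ on this module is its lowest homological degree, which is one-dimensional.
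\end{proof}

\section{Concordance maps for large $N$}\label{sec:large}

Fix $r\ge n-1$ and $N>r$. Let
\[
\Bbbk=\Z[p_1,\dots,p_r],\qquad P=x^N+\sum_{j=1}^rp_jx^j,\qquad d_P=d_N+\sum_{j=1}^rp_jd_j .
\]
We give $p_j$ quantum degree $2(N-j)$, and $\theta_i$ quantum degree $2N$. Then $d_P$ has quantum degree $0$.

\subsection{Resolving state spaces}

There is a monoidal functor $\Phi$ from Bott--Samelson bimodules to $\gl_N$ foams. It sends $B_i$ to the web with one thick edge, polynomials to dots, and the maps $B_i\rightleftarrows R$ to the unzip and zip foams, up to sign \cite{MV10}. Its integral equivariant form comes from the diagrammatic presentation of these bimodules \cite{EK10,Abe21}, whose relations hold among foams \cite{QR16,ETW18}.

Let $\widehat B$ be the closure of the web $\Phi(B)$, with the first strand outermost. We obtain a natural map
\[
\Phi_B\colon\HH^0(B)\otimes\Bbbk=\Hom(R,B)\otimes\Bbbk\longrightarrow\F_P(\widehat B).
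\]
The following lemma is an integral version, for foams, of Rasmussen's comparison \cite{Ras15}.

\begin{lem}\label{lem:resolution}
With differential $d_P$, the following sequence is exact:
\[
0\to\rHH^{n-1}(B)\otimes\Bbbk\to\dots\to\rHH^0(B)\otimes\Bbbk\xrightarrow{\ \Phi_B\ }\F_P(\widehat B)/x_1\to0 .
\]
\end{lem}

\begin{proof}
We first prove three statements:
\begin{enumerate}[label=(\roman*)]
\item $\HH(B)$ is free over $R$;
\item $\Phi_B$ is onto $\F_P(\widehat B)$;
\item the graded Euler characteristic of $\HH(B)$ is a Laurent polynomial, whose value at $q=1$ is the rank of $\F_P(\widehat B)$.
\end{enumerate}
We use Wu's induction \cite{Wu08}; see also \cite[Section 4]{Ras15}. It reduces any word in the $B_i$ to the empty word on no strands, by three kinds of steps. The first uses the direct sum relations for $B_iB_i$ and $B_iB_{i+1}B_i$, and distant commutation. The second is cyclic rotation. The third removes the last strand from $B\sqcup1$ or from $(B\sqcup1)B_{n-1}$.

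Steps of the first kind are harmless. Rotation preserves (ii), because $\Phi$ respects adjunctions. It preserves $\HH$ as a graded $R^{S_n}$-module, and a finitely generated graded $R$-module is free exactly when it is free over $R^{S_n}$. So it preserves (i) and (iii).

Now consider adding a strand. For $B\sqcup1$, the group $\HH(B)$ is tensored with $\Z[x_n]\otimes\bigwedge[\theta_n]$. For $(B\sqcup1)B_{n-1}$, put $y=x_n'-x_n$. The bimodule $B_{n-1}$ is cut out by $y(y+x_n-x_{n-1})$. So its Koszul complex for $y$ is equivalent to the Koszul complex of the pair $(0,y)$, and again we get two copies of $\HH(B)[x_n]$. In the two cases, the Euler characteristic is multiplied, up to a power of $q$, by
\[
\frac{1-q^{2N}}{1-q^2}\qquad\text{and}\qquad\frac{1-q^{2N-2}}{1-q^2}.
\]
On the foam side, closing the last strand gives $N$ and $N-1$ copies of $\widehat B$, respectively. The inclusions of these copies are dotted cups, followed in the second case by a zip \cite{RW20}. They all come from bimodule maps. This proves (i)--(iii).

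Next, $\Phi_B$ kills $d_P\HH^1(B)$. Indeed, for $\eta\in\HH^1(B)$ and $g\colon B\to R$, the polynomial $g(d_P\eta)=d_P(g\eta)$ lies in $(P(x_1),\dots,P(x_n))$, by \eqref{eq:dtheta}. So $\Phi(g)$ pairs to zero with $\Phi_B(d_P\eta)$. By (ii) and adjunction, the foams $\Phi(g)$ span the dual state space. The claim follows from (F1).

Finally, set all $p_j=0$ and reduce modulo a prime $p$. By (i), $(\rHH(B),d_P)$ becomes a complex of length $n-1$ of free modules over $\mathbb F_p[x_2,\dots,x_n]$. By \eqref{eq:dtheta}, $\theta_i-\theta_1$ is a null-homotopy of $x_i^N$, so the homology has finite length. The acyclicity lemma \cite{PS73} shows that the complex is exact in positive Hochschild degrees. This holds for every $p$. By universal coefficients and the graded Nakayama lemma, it then holds over $\Bbbk$, and the cokernel in degree $0$ is free. This cokernel surjects onto $\F_P(\widehat B)/x_1$ by (ii). Both are free of rank $\frac1N\operatorname{rank}\F_P(\widehat B)$, by (iii) and (F1). Hence they are isomorphic.
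\end{proof}

\subsection{Rigidity}

\begin{prop}\label{prop:large}
Let $D$ be the long diagram of a triangular braid $\beta$ on $n$ strands, and let $N$ be sufficiently large in terms of $\beta$ and $r$. Let $\phi$ be the endomorphism of $\rC_P(D)$ induced by a self-concordance movie in normal form. Then there is $\lambda\in\Z$ such that
\[
(\phi-\lambda)^{\lceil n/2\rceil}\simeq0 .
\]
Moreover, $\phi$ induces $\lambda\cdot\id$ on homology after setting all $p_j=0$.
\end{prop}

\begin{proof}
Consider the total complex of $\rHH(\T_\beta)\otimes\Bbbk$, with the Rouquier differential and $d_P$. By Lemma \ref{lem:resolution}, it maps quasi-isomorphically onto $\rC_P(D)$, compatibly with the operators $F_k$. Both are bounded complexes of free $\Bbbk$-modules, so this map is a homotopy equivalence. An element of homological degree $i$ and Hochschild degree $a$ has total homological degree $i-a$.

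Since $\rH=\rH(\beta)$ is free abelian, $\rHH(\T_\beta)$ admits a homogeneous deformation retraction onto $\rH$. The perturbation $d_P$ lowers $a$. So homological perturbation gives a homotopy equivalence
\[
\rC_P(D)\simeq(\rH\otimes\Bbbk,\ \mathbf d),
\]
where $\mathbf d$ is $d_P$ plus terms that lower $a$ by at least $2$. We transfer $\phi$ along this equivalence.

Up to an overall shift, a homogeneous class in $\rH$ has quantum degree $2Na+O(1)$. The variable $p_j$ has degree $2N+O(1)$. Both error terms are independent of $N$. For large $N$, we get the following rule. If a $\Bbbk$-linear map $\sum_Ip^Ig_I$ has quantum degree between $0$ and $2n$, then $g_I$ lowers $a$ by exactly $|I|$. It follows that
\[
\mathbf d=\sum_jp_jd_j+O(p^2).
\]
Thus $\rH$ is the reduced non-equivariant $\gl_N$ homology. By the same rule, the operators $F_2,\dots,F_n$ of Section \ref{sec:taut} agree on it with those of Section \ref{sec:homfly}, because the correction terms in the transfer lower $a$.

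Write $\phi=\sum_Ip^I\phi_I$, with constant term $\phi_0$. The map $\phi_0$ preserves $a$ and $i$. It commutes with the $F_k$ by Proposition \ref{prop:natural}. It commutes with $d_1,\dots,d_r$ by the linear part of the equation $\mathbf d\phi=\phi\,\mathbf d$.

Let $\ell$ be the line of Theorem \ref{thm:socle}. Then $\phi_0$ acts on $\ell$ by an integer $\lambda$. Suppose that $(\phi_0-\lambda)v\ne0$ for some homogeneous $v\in\rH\otimes\R$. Apply the operators $d_j$ and $F_k$ repeatedly, for as long as the result can be kept nonzero. This gives a monomial $G$ in them with
\[
0\ne G(\phi_0-\lambda)v\in\ell.
\]
The class $Gv$ has the same degrees $a$ and $i$ as $\ell$, so $Gv\in\ell$. Then $G(\phi_0-\lambda)v=(\phi_0-\lambda)Gv=0$, a contradiction. As $\rH$ is torsion-free, $\phi_0=\lambda\cdot\id$.

Since $\phi$ preserves $i-a$, the map $\phi_I$ lowers both $a$ and $i$ by $|I|$. The group $\rH$ lies in even degrees $i$, so $\phi_I=0$ when $|I|$ is odd. Therefore $\phi-\lambda$ lowers $a$ by at least $2$. As $0\le a\le n-1$, its $\lceil n/2\rceil$-th power vanishes.
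\end{proof}

\section{Descent to $\gl_M$ and proofs of the main theorems}\label{sec:descent}

\subsection{An exact specialization}

Let $A_M=\Z[c_1,\dots,c_{M-1}]$ and $Q=x^M+c_1x^{M-1}+\dots+c_{M-1}x$. Then $\rC_Q$ is the reduced equivariant $\gl_M$ complex. Suppose that $N>r\ge2M-1$. Let $V$ be the quotient in the division of $x^N$ by $Q^2$, and put
\[
\epsilon=1+QV .
\]
The polynomial $Q\epsilon=Q+Q^2V$ has zero constant term, and it differs from $x^N$ only in degrees less than $2M$. So it is the image of $P$ under a ring homomorphism $\Bbbk\to A_M$. We make this base change and write $P=Q\epsilon$. Note that $\epsilon$ is idempotent modulo $P$, and equals $1$ at each root of $Q$.

\begin{prop}\label{prop:descent}
For long knot diagrams $D$, there are homotopy equivalences $\rC_Q(D)\simeq\rC_P(D)$ over $A_M$. They commute with the maps of concordance movies, up to sign and homotopy.
\end{prop}

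\begin{proof}
For a foam $\Sigma$, let $\epsilon\Sigma$ be obtained by decorating each facet with the product of $\epsilon$ over the variables of that facet. These decorations are idempotent, so the operation is compatible with gluing.

\emph{Step 1.} For a closed foam $\Sigma$, we claim that
\begin{equation}\label{eq:eval}
\langle\epsilon\Sigma\rangle_P=\langle\Sigma\rangle_Q .
\end{equation}
The Robert--Wagner evaluation is a sum over colorings of the facets by the roots $X_i$. List the roots of $Q$ first. Treat the roots for the moment as independent variables, with $\epsilon=\prod_{j>M}(x-X_j)$. The decoration kills each coloring that uses some $X_j$ with $j>M$. For any other coloring, the sign is the same as in the $\gl_M$ formula. The denominator acquires the extra factor $\prod_{i\le M}\epsilon(X_i)^{\chi(\Sigma_i)/2}$, where $\Sigma_i$ is the surface of color $i$. After specializing, this factor and the decorations all equal $1$. This proves \eqref{eq:eval}.

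\emph{Step 2.} For a closed web $\Gamma$, let $E=\epsilon\,\id_\Gamma$. The rank of $E\F_P(\Gamma)$ is the trace of $E$, which is computed by the closed foam $\epsilon(\Gamma\times S^1)$. By \eqref{eq:eval}, it equals the rank of $\F_Q(\Gamma)$. Choose dual bases $\Sigma_b$ and $\Sigma_b^*$ for $\F_Q(\Gamma)$. By \eqref{eq:eval}, the elements $\epsilon\Sigma_b$ and $\epsilon\Sigma_b^*$ are again dual. So the $\epsilon\Sigma_b$ span a direct summand of $E\F_P(\Gamma)$ of full rank, and hence form a basis. Computing coordinates with \eqref{eq:eval} shows that $\Sigma\mapsto\epsilon\Sigma$ is a well-defined isomorphism $\F_Q(\Gamma)\to E\F_P(\Gamma)$.

By (F1), this is a fully faithful functor from $\gl_M$ foams to the idempotent completion of $\gl_N$ foams, compatible with planar gluing. If every facet of $\Sigma$ meets its source or target, then $\epsilon\Sigma=E\Sigma E$. This applies to zips, unzips, births, deaths and saddles. Hence
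\[
\br t_Q\cong E\br t_P
\]
for every tangle diagram $t$, where $E$ is the product of $\epsilon(x_e)$ over the edges $e$ of $t$. The maps of Morse moves correspond under this isomorphism.

Let $\rho$ be a local $\gl_N$ Reidemeister map. It commutes with $E$ up to homotopy, since all dots can be slid to the boundary. So $E\rho E$ is a homotopy equivalence of local $\gl_M$ complexes. By (F3), it is homotopic to the $\gl_M$ Reidemeister map times a unit of $A_M[z_1,\dots,z_s]/(Q(z_1),\dots,Q(z_s))$. This ring is reduced and non-negatively graded, with $\Z$ in degree $0$. Its only units are $\pm1$.

\emph{Step 3.} In a concordance movie, a dot at any stage can be moved to the long edge, up to homotopy, because the surface is connected. In the reduced theory $\epsilon(x_*)=\epsilon(0)=1$. Thus $E\simeq\id$ for a knot diagram, and inserting $E$ at every stage does not change the homotopy class of the movie map. By Step 2, the resulting map is the $\gl_M$ movie map, up to sign and homotopy.
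\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By (F4), we may assume that $K$ is triangular rather than the mirror of a triangular knot, and that the concordance is given by a movie in normal form. Choose $r\ge\max(n-1,2M-1)$ and $N$ large. Let $\lambda$ be the integer given by Proposition \ref{prop:large}. The null-homotopy there survives any base change. So Proposition \ref{prop:descent} gives
\[
(\pm\phi-\lambda)^{\lceil n/2\rceil}\simeq0\quad\text{on }\rC_Q(D).
\]
The same argument applies to $\gl_1$, with the same $N$ and $\lambda$. There the complex is $\Z$, and every elementary move acts by $\pm1$. Hence $\lambda=\pm1$, which proves the reduced statement.

For the unreduced statement, let $Q^{\mathrm{un}}$ be the universal monic polynomial of degree $M$ over $A=\Z[e_1,\dots,e_M]$, and let $A'=A[x]/(Q^{\mathrm{un}})$. By (F1), the unreduced complex is obtained from the theory over $A'$ by setting $x_*$ equal to the root $x$. Foam evaluation is invariant under simultaneous translation of all roots and dots. So this complex, together with its movie maps up to sign, is the base change of $\rC_Q(D)$ along the map $A_M\to A'$ that sends $Q(y)$ to $Q^{\mathrm{un}}(x+y)$. The null-homotopy carries over.
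\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Up to mirror image, $T$ is triangular on $n$ strands. Apply Theorem \ref{thm:general} with $M=2$ to $\bar S\circ S$. By (F4), the unreduced equivariant complex is the Khovanov complex over $\Z[h,t]$, and we may specialize to any $A$. This gives $\nu^{\lceil n/2\rceil}=0$. The formula for the left inverse is the geometric series for $(\id-\nu)^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:instanton}]
By \cite[Theorem 1.1]{ISST2}, the concordances $S$ and $\bar S$ induce filtered maps of instanton cube complexes. On $E^2$, these agree up to sign with the Khovanov maps of the mirrored concordances. On homology, they agree with the maps on $I^\sharp$. By Theorem \ref{thm:main}, their composite is an isomorphism on $E^2$. It is therefore an isomorphism on every later page and, since the filtration is finite, on homology.
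\end{proof}

\end{document}
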